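# Formation and stability of multistate gravitational atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the head-on collision of two solitons of the Schrödinger-Poisson (SP) system, in orthogonal states, leaves an object resembling a monopole-dipole equilibrium. We prove that every gravitationally bound encounter, for any mass ratio and impact parameter, keeps an explicit amount of both states together for all time. If the encounter radiates, a permanent two-state core forms, with a size bounded independently of the initial orbit. For identical solitons colliding head-on, the core holds more than 61% of the mass and can be dipole dominated. We find the exact energy threshold for any number of states. We also prove that least-energy multistate equilibria exist for all masses and are nonlinearly stable without symmetry assumptions. When the second state is light, the equilibrium is unique and has the symmetry of the (1,0,0)+(2,1,0) atom. In a spectral truncation, all but an exponentially small fraction of the trajectories with the charges and energy of a collision spend almost all their time near the least-energy equilibria.

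## I. Introduction

Newtonian boson stars are stationary solutions of the SP system [1]. The ground state, or soliton, describes the cores found in simulations of ultralight dark matter [2]. It is the unique minimizer of the energy at fixed mass [3] and is nonlinearly stable [4].

Configurations with several occupied states are known mainly from numerical work [5–7]. The closest rigorous result is due to Chávez Nambo and Sarbach [8]. They construct spherical multi-$\ell$ stars and prove stability under perturbations of the same symmetry. They leave open the description of the minimizers at fixed charges without symmetry, and stability under general perturbations. Mixed states have also been obtained from a free energy [9] and from finite-rank Hartree inequalities [10], where the individual masses are not prescribed. Orthonormal ground states for a local nonlinearity are studied in [11].

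Halos made of the states (1,0,0) and (2,1,0) have been proposed to explain the anisotropic distribution of satellite galaxies [12], which raises the question of how they form. Guzmán [13], developing an example in [6], simulated head-on collisions of orthogonal solitons for three mass ratios. The remnants kept oscillating, but their time-averaged densities resembled bistate equilibria. The evidence covers finite times in axial symmetry, and no dipole-dominated remnant appeared. The rigorous two-soliton results of [14,15] concern a single field and solitons that stay far apart.

Here we treat the problem analytically, using the conservation of all the overlaps between the fields [8,16]. This law limits how much binding energy separate fragments can hold. Below an explicit threshold, the system cannot break into single-state pieces and radiation. Our main result, Theorem 3, is that this threshold is the Kepler escape energy, and that a bound pair can avoid a compact two-state core only by keeping or rebuilding both solitons. We do not prove that an individual collision converges to an equilibrium.

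In Sec. II we construct the equilibria and establish their stability and shape. In Sec. III we define the collisions and compute the thresholds. Section IV contains the formation theorems and the time averages, and Sec. V the conclusions.

## II. Multi-state configurations

### A. Equations and known facts

For $\Psi=(\Psi_1,\dots,\Psi_N)$, in the units of [13], the SP system is

$$i\partial_t\Psi=H_\rho\Psi,\qquad H_\rho=-\tfrac12\nabla^2+V_\rho,\qquad \nabla^2V_\rho=\rho=|\Psi|^2, \tag{1}$$

with $V_\rho\to0$ at infinity. Define

$$D(f,g)=\iint\frac{f(x)g(y)}{4\pi|x-y|},\qquad K=\tfrac12\int|\nabla\Psi|^2,\qquad W=-\tfrac12D(\rho,\rho).$$

The form $D$ is positive definite. Solutions with $H^2$ data are global and conserve [8]

$$E=K+W,\qquad G=\int\Psi\Psi^\dagger\,d^3x .$$

A constant unitary transformation diagonalizes $G$. Its eigenvalues $M_1\ge\dots\ge M_N$ are the masses of the states, and $M=\operatorname{tr}G$ is the total mass. We use three known facts.

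**Solitons [3].** For one field of mass $m$ the least energy is $-e_0m^3$, with $e_0>0$. Up to phase and translation, the only minimizer is $Q_m(x)=m^2Q(mx)$, where $Q$ is positive, radial and exponentially decaying. Since $|\nabla\Psi|^2=|\nabla|\Psi||^2+|\Psi|^2|\nabla(\Psi/|\Psi|)|^2$, every vector field obeys

$$E\ge-e_0M^3, \tag{2}$$

with equality only for a soliton times a constant unit vector. Applying (2) to dilations gives $W^2\le4e_0M^3K$. Hence upper bounds on $E$ and $M$ bound the $H^1$ norm.

**Nondegeneracy [17].** Let $H_{Q^2}Q=\gamma_1Q$. The operator $\mathcal Lf=(H_{Q^2}-\gamma_1)f+2QV_{Qf}$, acting on real functions, has kernel spanned by the $\partial_jQ$.

**Profiles [18].** A bounded sequence $\Psi^n$ in $H^1$ has a subsequence with the following structure. There are points $x^k_n$, with $|x_n^k-x_n^l|\to\infty$ for $k\ne l$, such that $\Psi^n(\cdot+x_n^k)$ converges weakly to a profile $\Phi^k$, and

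$$\lim_{J\to\infty}\limsup_{n\to\infty}\Big\|\Psi^n-\sum_{k\le J}\Phi^k(\cdot-x_n^k)\Big\|_{12/5}=0 .$$

The proof is the same for scalar and vector fields. The Hardy-Littlewood-Sobolev inequality $|D(f,g)|\le C\|f\|_{6/5}\|g\|_{6/5}$ then gives $W[\Psi^n]\to\sum_kW[\Phi^k]$. Write $G_k=G[\Phi^k]$ and $m_k=\operatorname{tr}G_k$. If $G[\Psi^n]\to G$, lower semicontinuity on disjoint balls yields

$$\sum_kG_k\le G,\qquad -e_0\sum_km_k^3\le\sum_kE[\Phi^k]\le\liminf_n E[\Psi^n]. \tag{3}$$

### B. Ground atoms

Let $I(G)$ be the infimum of $E$ at fixed $G$. It depends only on the eigenvalues of $G$, so we also write $I(M_1,\dots,M_N)$. We call the minimizers *ground atoms* and denote their set by $\mathcal A$.

**Theorem 1.** *Let $G=\operatorname{diag}(M_1,\dots,M_N)$ with $M_1\ge\dots\ge M_N>0$, and put $M_{N+1}=0$.*

*(a) Every minimizing sequence has a subsequence that converges in $H^1$ after translations. In particular, ground atoms exist.*

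*(b) For each $\epsilon>0$ there is $\delta>0$ such that any solution starting within $H^1$ distance $\delta$ of $\mathcal A$ stays within $\epsilon$ of $\mathcal A$ for all time.*

*(c) Up to a unitary matrix commuting with $G$, a ground atom has components $\sqrt{M_i}\,u_i$. Here the $u_i$ are real orthonormal eigenfunctions of $H_\rho$ for its lowest eigenvalues $\gamma_1<\gamma_2\le\cdots$, in this order. Moreover, $\gamma_s<\gamma_{s+1}$ whenever $M_s>M_{s+1}$.*

The proof follows the concentration-compactness scheme of [4,11,18]. The gap argument in (c) adapts [19].

*Proof of (c).* Any two fields satisfy

$$E[\Psi']-E[\Psi]=\langle\Psi',H_\rho\Psi'\rangle-\langle\Psi,H_\rho\Psi\rangle-\tfrac12D(\rho'-\rho,\rho'-\rho). \tag{4}$$

A ground atom therefore minimizes, with $\rho$ frozen, the expression

$$\sum_iM_i\langle u_i,H_\rho u_i\rangle=\sum_s(M_s-M_{s+1})\sum_{i\le s}\langle u_i,H_\rho u_i\rangle$$

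over orthonormal families. The potential is bounded and has an attractive Coulomb tail, so $H_\rho$ has infinitely many negative eigenvalues. By the min-max principle, $u_1,\dots,u_s$ span an invariant subspace for the lowest $s$ eigenvalues whenever $M_s>M_{s+1}$. Rotating states of equal mass makes each $u_i$ an eigenfunction. In particular, ground atoms and their gradients decay exponentially.

Suppose that $M_s>M_{s+1}$ and $\gamma_s=\gamma_{s+1}$, where $u_{N+1}$ denotes a next eigenfunction. Mixing $u_s$ and $u_{s+1}$ unitarily leaves $\langle\Psi,H_\rho\Psi\rangle$ unchanged, so (4) forces $\rho'=\rho$. Every normalized combination of $u_s$ and $u_{s+1}$ then has modulus $|u_s|$. At each point some combination vanishes, so $u_s=0$, a contradiction. Each group of equal masses thus fills whole eigenspaces, and these have real bases. ∎

**Lemma 1.** *For positive semidefinite matrices, $I(G_1+G_2)\le I(G_1)+I(G_2)$. The inequality is strict if both matrices are nonzero and both infima on the right are attained. Also $I(G)\le-e_0\sum_iM_i^3$.*

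*Proof.* Cut off a field with matrix $G_j$ smoothly between radii $R/2$ and $R$. Restore $G_j$ by a constant matrix acting on the range of $G_j$. The energy changes by $o(1)$ as $R\to\infty$, and by $O(e^{-cR})$ if the field is a minimizer.

Place the two fields with centers $3R$ apart. Their supports are disjoint, so their matrices add. Their interaction energy is at most $-\operatorname{tr}G_1\operatorname{tr}G_2/(20\pi R)$, which dominates the exponential error. This proves the first two claims. Splitting $G$ into matrices of rank one gives the third. ∎

*Proof of Theorem 1(a).* For a minimizing sequence, (3) gives $I(G)\ge\sum E[\Phi^k]\ge\sum I(G_k)$. Lemma 1 gives

$$I(G)\le\sum_{k\le J}I(G_k)+I\Big(G-\sum_{k\le J}G_k\Big).$$

Let $J\to\infty$ and use the last claim of the lemma. It follows that $\sum G_k=G$, that $I(G)=\sum I(G_k)$, and that every profile is a minimizer. Two nonzero profiles would contradict the strict inequality in Lemma 1. One profile therefore carries all the mass, and the translated sequence converges in $L^2$. Both $W$ and $E$ converge to their values at this profile, so $K$ does too. The convergence thus holds in $H^1$. ∎

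*Proof of Theorem 1(b).* Suppose that the data $\Psi^n(0)$ approach $\mathcal A$ while $\Psi^n(t_n)$ stays a fixed distance away. By conservation, the matrices $G^{(n)}$ of these fields tend to $G$ and their energies tend to $I(G)$. Then $G^{1/2}(G^{(n)})^{-1/2}\Psi^n(t_n)$ is a minimizing sequence that contradicts (a). ∎

### C. Monopole and dipole

The next lemma is a case of the level-ordering theorem of [20]. We include a short proof.

**Lemma 2.** *If $\rho$ is radial, continuous and positive, the second level of $H_\rho$ is exactly a triplet $p_j=f(r)x_j/r$.*

*Proof.* Let $h_\ell$ be the radial operator for angular momentum $\ell$. Let $\psi$ be the second eigenfunction of $h_0$, with eigenvalue $\gamma$, with $\psi(0)>0$, and with its single node at $r_0$. The function $\zeta=r^2V_\rho'$ is positive and strictly increasing. For $w=\psi'+\zeta(r_0)\psi$, differentiating the radial equation gives

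$$(h_1-\gamma)w=\frac{\zeta(r_0)-\zeta(r)}{r^2}\,\psi>0\qquad(r\ne r_0).$$

We have $w(0)>0>w(r_0)$. Restrict $w$ to the maximal interval around $r_0$ on which it is negative. This trial function makes the quadratic form of $h_1-\gamma$ negative. The lowest level of $h_1$ therefore lies below $\gamma$. It also lies below every level with $\ell\ge2$. ∎

Let $\mathcal S$ be the class of axisymmetric pairs $(\Psi_+,\Psi_-)$ with $\Psi_+$ even and $\Psi_-$ odd in $z$. It is preserved by (1), and on it $G=\operatorname{diag}(M_+,M_-)$. We say that an equilibrium in $\mathcal S$ has *type (1,0,0)+(2,1,0)* if, up to phases, both components are positive for $z>0$. These are the exact counterparts of the truncated multipole solutions in [6].

**Theorem 2.**

*(a) For two states of any masses, a ground atom has $u_1>0$, and $u_2$ has exactly two nodal domains. Its density is never spherical.*

*(b) There is $\varepsilon_0>0$ with the following property. For masses $(1,\varepsilon_1,\varepsilon_2,\varepsilon_3)$ with $0\le\varepsilon_j<\varepsilon_0$, the ground atom is unique up to Euclidean motions and unitary matrices commuting with $G$. Its components can be written as $\psi$ and $\sqrt{\varepsilon_j}\,w_j$, where*

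$$\psi(gx)=\psi(x),\qquad \vec w(gx)=g\,\vec w(x) \tag{5}$$

*for every $g\in O(3)$ commuting with $\operatorname{diag}(\varepsilon_j)$.*

*(c) For all $M_\pm>0$, minimizing sequences of $E$ in $\mathcal S$ are precompact in $H^1$. The minimizers are equilibria of type (1,0,0)+(2,1,0), and their set is stable within $\mathcal S$. If $M_->M_+$, they are not local minimizers among all fields with the same $G$.*

Take $\varepsilon_1=\varepsilon_2=0$ in (b) and rescale. For small mass ratio, the ground atom then has type (1,0,0)+(2,1,0), and it is stable under arbitrary perturbations. Taking the three $\varepsilon_j$ equal gives the spherical star with $\ell=0$ and $\ell=1$ components. For a light $\ell=1$ shell, this proves the general stability asked about in [8].

*Proof of (a).* The nodal statements follow from Theorem 1(c) and Courant's nodal theorem. A spherical density would give $\gamma_2=\gamma_3$ by Lemma 2, contrary to Theorem 1(c).

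*Proof of (b).* In this proof $\gamma_1,\gamma_2$ and the normalized $p_j$ refer to $H_{Q^2}$. With $\rho=\psi^2+\sum\varepsilon_jw_j^2$, consider the system

$$\begin{aligned}
&(H_\rho-\gamma)\psi=a\cdot\nabla Q,&&\|\psi\|_2=1,&&\langle\psi,\nabla Q\rangle=0,\\
&H_\rho w_i=\textstyle\sum_j\nu_{ij}w_j,&&\langle w_i,w_j\rangle=\delta_{ij},&&\langle w_i,p_j\rangle=\langle w_j,p_i\rangle .
\end{aligned}\tag{6}$$

The unknowns are real $H^2$ functions $\psi,w_j$, together with $\gamma\in\mathbb R$, $a\in\mathbb R^3$ and $\nu\in\mathbb R^{3\times3}$. At $\varepsilon=0$ a solution is $(\psi,\vec w,\gamma,a,\nu)=(Q,\vec p,\gamma_1,0,\gamma_2\mathbb 1)$. The derivative there is block triangular, and both diagonal blocks are Fredholm of index zero. We check that they are injective.

For the first block, suppose $\mathcal Lf=\dot\gamma Q+\dot a\cdot\nabla Q$, with $f$ orthogonal to $Q$ and $\nabla Q$. Pairing with $\nabla Q$ gives $\dot a=0$. The scaling derivative $Y=2Q+x\cdot\nabla Q$ obeys $\mathcal LY=2\gamma_1Q$ and $\langle Y,Q\rangle=1/2$. Pairing with $Y$ gives $\dot\gamma=0$, and nondegeneracy then gives $f=0$.

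For the second block, suppose $(H_{Q^2}-\gamma_2)f_i=\sum_j\dot\nu_{ij}p_j$. Pairing with the $p_j$ gives $\dot\nu=0$, so each $f_i$ lies in their span by Lemma 2. The linearized constraints make $\langle f_i,p_j\rangle$ both antisymmetric and symmetric. Hence $f_i=0$.

By the implicit function theorem, (6) has a unique nearby solution for small $\varepsilon$. For $g$ as in the statement, the map $(\psi,\vec w)\mapsto(\psi\circ g,\,g^{-1}\vec w\circ g)$ preserves (6) and fixes the solution at $\varepsilon=0$. Uniqueness gives (5).

It remains to place every ground atom in this neighborhood. Consider ground atoms with $\varepsilon\to0$. Their heavy components $\psi>0$ satisfy $E[\psi]\le-e_0+o(1)$. Translate each one to maximize its overlap with $Q$. Then $\psi\perp\nabla Q$, and $\psi\to Q$ in $L^2$ by Theorem 1(a). The densities converge to $Q^2$ in $L^1$ and are bounded in $L^3$, so $V_\rho\to V_{Q^2}$ uniformly.

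By Theorem 1(c), the light states can be completed to real orthonormal eigenfunctions $w_1,w_2,w_3$ for levels two to four. Uniform convergence of the potential implies that the eigenvalues converge, that $\psi\to Q$ in $H^2$, and that the $w_i$ approach the span of the $p_j$ in $H^2$. A transformation $g\in O(3)$ multiplies the matrix $\langle w_i,p_j\rangle$ on the right by $g$. By polar decomposition we can make this matrix symmetric and positive, and then it tends to $\mathbb 1$. The ground atom now solves (6) with $a=0$ inside the uniqueness neighborhood.

*Proof of (c).* By (4), each nonzero component of a minimizer in $\mathcal S$ is the lowest eigenfunction of $H_\rho$ with its parity. It is therefore positive for $z>0$, up to a phase, and decays exponentially.

Consider any bounded sequence in $\mathcal S$ of total mass $M$. Let $\Phi^0\in\mathcal S$ be its weak limit without translation, with masses $m_\pm$ and $m=m_++m_-$. All other profiles move to infinity. The density is even under $x\to-x$, so each of them has mass at most $(M-m)/2$. Their masses sum to at most $M-m$, and (3) gives

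$$\liminf_nE[\Psi^n]\ge E[\Phi^0]-\tfrac14e_0(M-m)^3 . \tag{7}$$

Let $I_{\mathcal S}$ denote the infimum in $\mathcal S$. Suppose that the sequence is minimizing and that $m<M$. Take a field in $\mathcal S$ with masses $m_\pm$. Add two solitons of mass $(M-m)/2$ at $z=\pm3R$, with internal unit vectors proportional to $(\sqrt{M_+-m_+},\pm\sqrt{M_--m_-})$. Cutting off the three pieces as in Lemma 1 gives

$$I_{\mathcal S}(M_+,M_-)\le I_{\mathcal S}(m_+,m_-)-\tfrac14e_0(M-m)^3 .$$

Comparison with (7) shows that $\Phi^0$ is zero or a minimizer. With $\Phi^0$ as the central piece, the cutoff errors are exponentially small, and the attraction of order $1/R$ makes the last inequality strict. This contradicts (7). Thus $m=M$, and compactness and stability follow as in Theorem 1.

Finally, rotate the two normalized states into each other by a small angle $\beta$. By (4), the energy changes by at most $(M_+-M_-)(\gamma_--\gamma_+)\sin^2\beta$, where $\gamma_+<\gamma_-$ are their eigenvalues. This is negative when $M_->M_+$. ∎

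## III. Model of formation

We collide two solitons of masses $\mu_1$ and $\mu_2$:

$$\Psi(0,x)=\sum_{j=1,2}\chi_j\,e^{iv_j\cdot x}\,Q_{\mu_j}(x-x_j),\qquad \mu_1v_1+\mu_2v_2=0. \tag{8}$$

The $\chi_j$ are unit vectors in $\mathbb C^2$. Write $d=|x_1-x_2|$ and $v=|v_1-v_2|$.

**Orthogonal collisions.** Take $\chi_1=(1,0)$ and $\chi_2=(0,1)$, with arbitrary masses and impact parameter. For any two-state field define the binding energy

$$B=-e_0(M_1^3+M_2^3)-E. \tag{9}$$

Since $M_1^3+M_2^3=M^3-3M\det G$, these data have

$$\begin{aligned}B&=D(|\Psi_1|^2,|\Psi_2|^2)-\frac{\mu_1\mu_2}{2M}v^2-3e_0M|\langle\Psi_1,\Psi_2\rangle|^2\\&=\frac{\mu_1\mu_2}{4\pi d}-\frac{\mu_1\mu_2}{2M}v^2+O(e^{-cd}),\end{aligned} \tag{10}$$

where the second line uses Newton's theorem. Up to exponentially small terms, $B>0$ says that the Kepler orbit is bound.

For mass ratio $\lambda$, the runs in [13] have $d=10(1+\lambda)$ and $v=(1+\lambda)p_z$, with $\mu_1/4\pi\simeq2.06$ as tabulated in [6]. The Kepler condition is then $p_z\lesssim0.64/(1+\lambda)$. It includes the runs with $p_z=0.2$ and $0.3$.

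**Mirror collisions.** Take two solitons of equal mass $\mu$, placed symmetrically on the $z$ axis and moving along it, with $\chi_{1,2}=(\cos\alpha,\pm\sin\alpha)$. These data belong to $\mathcal S$. Up to exponentially small terms,

$$\frac{M_-}{M_+}=\tan^2\alpha,\qquad B_{\mathcal S}:=-\tfrac14e_0M^3-E=\frac{\mu^2}{4\pi d}-\frac{\mu v^2}{4}. \tag{11}$$

The value $\alpha=\pi/4$ gives the orthogonal equal-mass collision in a rotated basis. Other angles describe partially coherent solitons and give every dipole-to-monopole ratio.

**Thresholds.** For $q<N$, let

$$T_q=\min_{\mathcal P}\sum_{A\in\mathcal P}I\big((M_i)_{i\in A}\big), \tag{12}$$

where $\mathcal P$ runs over the partitions of $\{1,\dots,N\}$ into groups of at most $q$ elements. In particular $T_1=-e_0\sum M_i^3$. The fragments of a collision may contain arbitrary superpositions of the original states. The next lemma shows that this freedom gains no energy.

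**Lemma 3.** *If $G_k\ge0$ have rank at most $q$ and $\sum_kG_k\le G$, then $\sum_kI(G_k)\ge T_q$.*

*Proof.* It suffices to treat finitely many matrices, and by adding zero matrices we may assume there are at least $N$. Write $G_k=\sum_{a=1}^q\xi_{ka}\xi_{ka}^\dagger$ with orthogonal eigenvectors $\xi_{ka}$, so that its eigenvalues are $m_{ka}=|\xi_{ka}|^2$. Select any $s$ of all these vectors, and let $P$ project onto their span. Then

$$\sum_{\rm selected}m_{ka}\le\operatorname{tr}(PG)\le M_1+\dots+M_s,$$

with $M_i=0$ for $i>N$. Thus the list $(m_{ka})$ is weakly majorized by $(M_1,\dots,M_N,0,\dots,0)$. It therefore lies componentwise below a convex combination of permutations of the latter list [21].

For fixed orthonormal $u_i$, the energy of $(\sqrt{m_i}\,u_i)$ is concave in the $m_i$, because $D$ is positive. Its infimum $I$ is therefore concave. It is also nonincreasing, by Lemma 1. Hence $\sum_kI(m_{k1},\dots,m_{kq})$ is at least its smallest value on those permutations. Each permutation defines a partition allowed in (12). ∎

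## IV. Parameter space

The content of a ball is measured by the matrix

$$G_{y,R}=\int_{|x-y|<R}\Psi\Psi^\dagger\,d^3x .$$

The bound $G_{y,R}\ge\eta\mathbb 1$ means that every normalized combination of the fields has mass at least $\eta$ in the ball. No change of basis can then reduce its content to a single state.

We call a field a *$\delta$-pair of masses $(a,b)$* if it lies within $H^1$ distance $\delta$ of $\chi_1Q_a(x-y_1)+\chi_2Q_b(x-y_2)$, for some unit vectors $\chi_j$ and some $|y_1-y_2|\ge1/\delta$.

A solution *radiates a mass $m_{\rm rad}>0$* if, for each fixed radius, the largest mass contained in two balls of that radius has upper limit at most $M-m_{\rm rad}$ as $t\to\infty$.

### A. Arbitrary mass ratio and impact parameter

**Theorem 3.** *Let $N=2$, $M_1\ge M_2>0$ and $\delta>0$.*

*(a) Suppose $B>0$, and set*

$$M_*=\frac M2+\sqrt{\frac{(M_1-M_2)^2}{4}+\frac{B}{3e_0M}}\;>\;M_1. \tag{13}$$

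*There is $R=R(M_1,M_2,B,\delta)$ such that, at every time, some ball of radius $R$ satisfies*

$$\operatorname{tr}G_{y,R}\ge M_*-\delta,\qquad G_{y,R}\ge(M_*-M_1-\delta)\,\mathbb 1 .$$

*(b) There are $R,\eta>0$, depending only on $M_1,M_2$ and $\delta$, with the following property. If $B\ge-\eta$, then at every time either the field is a $\delta$-pair of masses $(M_1,M_2)$, or some ball satisfies*

$$\operatorname{tr}G_{y,R}\ge M_1+\eta,\qquad G_{y,R}\ge\eta\mathbb 1 . \tag{14}$$

*(c) If $B\ge0$ and the solution radiates a mass $m_{\rm rad}$, then (14) holds at all sufficiently late times. The constants $R$ and $\eta$ depend only on $M_1,M_2$ and $m_{\rm rad}$.*

*Proof.* Because $G_{y,R}\le G$, its larger eigenvalue is at most $M_1$. Each matrix bound therefore follows from the corresponding trace bound. By conservation of $E$ and $G$, it suffices to prove (a) and (b) for arbitrary fields with the stated energy and masses.

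Consider a sequence of fields whose binding energies have lower limit at least $B\ge0$. Let $a$ be the largest mass of its profiles, and put

$$F(s)=s^3+(M-s)^3=\tfrac14M^3+3M\big(s-\tfrac12M\big)^2 .$$

By (3) and (9),

$$\sum_km_k^3\ge M_1^3+M_2^3+B/e_0=F(M_*)\ge\tfrac14M^3. \tag{15}$$

The left side is at most $a^2M$, so $a\ge M/2$. It is also at most $F(a)$. Since $F$ increases beyond $M/2$, we obtain

$$a\ge M_*. \tag{16}$$

If (a) failed, there would be fields $\Psi^n$ with mass below $M_*-\delta$ in every ball of radius $n$. All their profiles would have mass at most $M_*-\delta$, contradicting (16).

If (b) failed, we could take counterexamples $\Psi^n$ with $R=n$ and $\eta=1/n$. Their profiles satisfy $a\le M_1$. For $B=0$ we have $M_*=M_1$, so equality holds throughout the argument above. There are then exactly two profiles, of masses $M_1$ and $M_2$. Both saturate (2), so both are solitons.

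These profiles carry all the mass. The energies $E$ and $W$ converge to the sums over the two profiles, so they also carry all the kinetic energy. The remainder thus tends to zero in $H^1$. Hence $\Psi^n$ is a $\delta$-pair for large $n$, a contradiction.

For (c), take $\delta=\sqrt{m_{\rm rad}}/4$. Choose a radius outside which each soliton has $L^2$ norm below $\delta/2$. A $\delta$-pair has mass at most $4\delta^2=m_{\rm rad}/4$ outside two balls of that radius. This is impossible at late times, so (b) gives (14). ∎

Part (a) needs no assumption on the evolution. Its radius must grow for wide orbits, and an orbiting binary satisfies it. Parts (b) and (c) describe an actual merger, since their radius is independent of the orbit and (14) is false initially when $d$ is large. In particular, gravitational cooling cannot leave a single-state soliton as the remnant of a bound orthogonal collision.

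### B. Identical solitons

Let $\theta=(\sqrt5-1)/2=0.618\ldots$

**Theorem 4.** *Consider a solution in $\mathcal S$ with $B_{\mathcal S}\ge0$, and let $\delta>0$. There is $R=R(M,\delta)$ such that, at every time, either the field is a $\delta$-pair of masses $(M/2,M/2)$, or*

$$\int_{|x|<R}\rho\ge\theta M-\delta,\qquad\int_{|x|<R}|\Psi_\pm|^2\ge\theta M-M_\mp-\delta . \tag{17}$$

*If the solution radiates, (17) holds at all late times with $R=R(M,m_{\rm rad},\delta)$. If $B_{\mathcal S}>0$, it holds at all times with $R=R(M,B_{\mathcal S},\delta)$.*

*Proof.* The second inequality follows from the first. Take a sequence in $\mathcal S$ that violates the first inequality with $R=n$ and has binding energies at least $B_{\mathcal S}$. Its central profile has mass $sM$ with $s<\theta$. Equations (2) and (7) give

$$s^3+\tfrac14(1-s)^3-\tfrac14=\tfrac34\,s\,(s^2+s-1)\ge\frac{B_{\mathcal S}}{e_0M^3}.$$

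The left side is negative for $0<s<\theta$ and vanishes at $s=0$. No such sequence therefore exists for a fixed $B_{\mathcal S}>0$.

With the lower bound $B_{\mathcal S}=0$, we must have $s=0$ and equality in (7). There are then exactly two profiles, both solitons of mass $M/2$. The remainder tends to zero in $H^1$ as in Theorem 3(b), which proves the alternative. The radiating case follows as in Theorem 3(c), after decreasing $\delta$ if necessary. ∎

The core stays at the origin, and its odd component vanishes on the plane $z=0$ at all times. This node, required of a (2,1,0) state, was absent from the unequal-mass averages in [13].

For $M_+=M_-$, each parity keeps a fraction at least $\sqrt5-2\simeq0.236$ of its mass in the core, up to the error $\delta$. If $M_-/M_+>\sqrt5$, then $\theta M-M_+>M_+$, and the core is dipole dominated for small $\delta$. Partially coherent collisions thus reach a regime not found in [13]. In that regime (17) does not guarantee that a monopole component survives.

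### C. Any number of states

**Theorem 5.** *Fix $N$ positive masses and $q<N$. If $E<T_q$, there are $R,\eta>0$, depending only on $E$ and the masses, such that at every time some $G_{y,R}$ has at least $q+1$ eigenvalues not smaller than $\eta$. For $E\ge T_q$ no such constants exist.*

*Proof.* Suppose the first claim fails with $R=n$ and $\eta=1/n$. By local $L^2$ convergence, every profile of the resulting sequence has rank at most $q$. Equation (3) and Lemma 3 give $E\ge T_q$, a contradiction.

For the second claim, take ground atoms for an optimal partition in (12). Cut them off and separate them as in Lemma 1. At large separation their total energy is below $T_q$, and a relative boost raises it to any prescribed $E\ge T_q$. Once the separation is large enough, a ball of fixed radius meets at most one atom. ∎

By Lemma 1, merging two groups does not raise the sum in (12). Hence $T_{N-1}$ is attained by a partition into two groups. A bound collision of the two corresponding atoms keeps all $N$ states together forever. For $N=2$, Theorem 5 shows that the condition $B>0$ is optimal for a bound that is uniform over the data.

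### D. Time averages

We now give a precise form to the observation in [13] that time averages resemble equilibria. The approach is that of statistical soliton resolution for a scalar field [22,23], here with the whole matrix $G$ fixed.

Project (1) onto the $n$ Dirichlet modes of the cylinder of radius $L$ and half-height $L$ that have wave number at most $\kappa$. Extend the modes by zero outside the cylinder. The projected flow is Hamiltonian and conserves $E$ and $G$. By Liouville's theorem it preserves the uniform, $U(n)$-invariant, probability measure on the fields with $G=\operatorname{diag}(M_i)$, where all $M_i>0$.

Fix $E_0>I(G)$, for example the energy of a collision, and fix $\Delta>0$. Let $\mathbb P$ be this measure conditioned on $E_0-\Delta\le E\le E_0$.

**Theorem 6.** *For every $\epsilon>0$ there is $c>0$ such that, for all sufficiently large $L$ and $\kappa$,*

$$\mathbb P\big(\operatorname{dist}_{L^2}(\Psi,\mathcal A)>\epsilon\big)\le e^{-2cn}. \tag{18}$$

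*Outside a set of initial data of probability at most $e^{-cn}$, a trajectory spends a fraction at least $1-e^{-cn}$ of its time within $\epsilon$ of $\mathcal A$. The same holds in $\mathcal S$, with the atoms of Theorem 2(c) in place of $\mathcal A$.*

*Proof.* Call a mode low if its wave number is at most $\sqrt\kappa$, and high otherwise. By Weyl's law, the number $n_0$ of low modes satisfies $n_0\log\kappa=o(n)$.

The coefficients of the functions $\Psi_i/\sqrt{M_i}$ form a low block $A$ and a high block $Z$, with $A^\dagger A+Z^\dagger Z=\mathbb 1$. Substitute $A=\tilde A(\mathbb 1-Z^\dagger Z)^{1/2}$ in the measure $\delta(A^\dagger A+Z^\dagger Z-\mathbb 1)\,dA\,dZ$. This shows that $\tilde A$ is a uniform orthonormal frame independent of $Z$, and that $Z$ has density proportional to

$$\det(\mathbb 1-Z^\dagger Z)^{n_0-N}. \tag{19}$$

Let $\tilde\Psi$ be the field with frame $\tilde A$ and matrix $G$. Let $K_Z$ be the kinetic energy of the high part of $\Psi$.

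When the kinetic energies are bounded, $Z^\dagger Z=O(1/\kappa)$. The factor (19) then lies between $e^{-o(n)}$ and $1$, and $\|\Psi-\tilde\Psi\|_2=o(1)$. The functional $W$ is uniformly $L^2$-continuous on bounded sets of $H^1$. Hence, uniformly,

$$E[\Psi]=E[\tilde\Psi]+K_Z+o(1). \tag{20}$$

The ellipsoid $K_Z\le s$ has volume proportional to $s^h$, where $h=N(n-n_0)$. Let $C_n$ be the proportionality constant multiplied by the normalization of (19), and put $\tau=E_0-I(G)$.

*Upper bound.* By Theorem 1(a), there is $0<\eta<\min(\tau,\Delta)$ such that $\operatorname{dist}_{L^2}(\tilde\Psi,\mathcal A)\ge\epsilon/2$ implies $E[\tilde\Psi]\ge I(G)+\eta$. Call a field with $E\le E_0$ exceptional if its distance from $\mathcal A$ exceeds $\epsilon$ or if $E<E_0-\Delta$. By (20), exceptional fields have $K_Z\le\tau-\eta+o(1)$. Their measure is at most $C_n(\tau-\eta+o(1))^h$.

*Lower bound.* Approximate a ground atom by a smooth field of compact support, project it onto the low modes, and restore $G$. For large $L$ and $\kappa$ this gives a low field of energy at most $I(G)+\eta/8$.

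On low modes, the $H^1$ norm is at most $C\sqrt\kappa$ times the $L^2$ norm. The bound $E[\tilde\Psi]\le I(G)+\eta/4$ therefore holds on an $L^2$ ball of radius $b=c'\eta/\sqrt\kappa$ around that field. The manifold of low fields is covered by at most $(C/b)^{2Nn_0}$ balls of this radius, all of equal measure. So the ball has measure at least $e^{-o(n)}$.

By (20), the fields with $\tilde\Psi$ in this ball and $K_Z\le\tau-\eta/2$ have $E\le E_0$. The set $E\le E_0$ thus has measure at least $C_ne^{-o(n)}(\tau-\eta/2)^h$.

The ratio of the two bounds is exponentially small in $n$, which proves (18). By Birkhoff's theorem, the fraction of time spent outside the neighborhood exists almost surely, and its mean is the probability in (18). Markov's inequality gives the statement about trajectories. No ergodicity is assumed.

In $\mathcal S$ we keep the axisymmetric even modes for $\Psi_+$ and the axisymmetric odd modes for $\Psi_-$. Their number $n$ grows as $(L\kappa)^2$, so again $n_0\log\kappa=o(n)$. The phase space is a product of two spheres, and (19) applies to each with $N=1$. The same estimates hold, with $h$ the total number of high modes and with Theorem 2(c) supplying $\eta$. ∎

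Closeness in $L^2$ implies that the density of each state is close in $L^1$ to that of an equilibrium. The excess energy sits in short waves of negligible mass, so the motion does not have to stop for this to hold.

## V. Conclusions

The collision mechanism proposed in [6,13] extends beyond head-on encounters, particular mass ratios and finite times. Every bound encounter of orthogonal solitons keeps both states together forever, with the explicit mass bound (13). If it radiates, it forms a permanent core whose radius is bounded independently of the initial orbit. Mirror collisions give cores with an exact nodal plane, including dipole-dominated ones. Equation (12) gives the sharp threshold for any number of states.

Least-energy multistate atoms exist for all masses and are nonlinearly stable. For two states they consist of a nodeless heavy component and a two-lobed light one. They also describe the typical long-time behavior of the truncated system.

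Three questions remain open. First, we have not proved that every close encounter radiates, although the bound runs in [13] lose mass. Second, Theorem 6 concerns typical trajectories of a truncation, and does not give convergence of a specified collision in infinite space. Third, for comparable masses we have not shown that the unrestricted ground atom coincides with the axisymmetric atom of Theorem 2(c), whose single-field odd analogue was constructed in [24].
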